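\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath}
\usepackage[margin=2.5cm]{geometry}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thrm}{Theorem}[section]
\newtheorem{lemma}[thrm]{Lemma}
\newtheorem{prop}[thrm]{Proposition}
\newtheorem{rmrk}[thrm]{Remark}
\newtheorem{dfn}[thrm]{Definition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\Om}{\Omega}
\newcommand{\eps}{\varepsilon}
\newcommand{\p}{\partial}
\newcommand{\vf}{\varphi}
\newcommand{\Pm}{\mathcal P^-}
\newcommand{\Tr}{\operatorname{Tr}}

\begin{document}

\title[A short proof of the intrinsic Harnack inequality]{A short proof of the Harnack inequality for degenerate fully nonlinear parabolic equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass{35K55, 35K65, 35B65}

\begin{abstract}
We give a short, self-contained proof of the intrinsic Harnack and weak Harnack inequalities of Arya and Julin for nondivergence form equations modelled on the $p$-parabolic equation, $p>2$. It uses one barrier and one application of the area formula. The main observation is that the Jacobian of the contact map is close to one wherever the derivatives of the supersolution are small compared with the opening of the test functions. This yields the $L^\eps$ estimate directly, with no covering argument, no envelopes and no iteration.
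\end{abstract}

\maketitle

\section{Introduction and the statement of the main results}

Let $p>2$, let $U\subset\R^n$ be open and set $U_T=U\times(0,T]$. This paper concerns viscosity solutions of
\begin{equation}\label{maineq}
\p_tu-F(D^2u,Du,x,t)=0\qquad\text{in }U_T.
\end{equation}
The only assumptions on the operator are that $F(0,\xi,x,t)=0$ and that, for some $0<\lambda\le\Lambda$,
\[
\lambda|\xi|^{p-2}\Tr N\le F(M+N,\xi,x,t)-F(M,\xi,x,t)\le\Lambda|\xi|^{p-2}\Tr N
\]
whenever $M,N$ are symmetric and $N\ge0$. The basic example is $\p_tu=\operatorname{div}(|Du|^{p-2}Du)$. Since multiples of solutions need not be solutions, Harnack estimates for \eqref{maineq} are stated in cylinders whose height depends on the size of $u$. We write
\[
Q_\rho^-(\theta)=B_\rho\times(-\theta\rho^p,0]\qquad\text{and}\qquad Q_\rho^+(\theta)=B_\rho\times[0,\theta\rho^p),
\]
and call a constant \emph{universal} if it is determined by $n$, $p$, $\lambda$ and $\Lambda$.

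The following two theorems are due to Arya and Julin \cite[Theorems 1.1 and 1.2]{AJ}. Our purpose is to give a simpler proof of both. The first is the weak Harnack inequality.

\begin{thrm}\label{thm:weak}
There are universal constants $\eps,c>0$ and $C>1$ with the following property. Let $u\ge0$ be a viscosity supersolution of \eqref{maineq} with $u(x_0,t_0)>0$, and put $\theta=(c/u(x_0,t_0))^{p-2}$. If $(x_0,t_0)+Q^-_{3\rho}(\theta)\subset U_T$, then
\[
\Big(\frac1{|Q|}\int_Qu^\eps\Big)^{1/\eps}\le C\,u(x_0,t_0),\qquad Q=(x_0,t_0-\theta\rho^p)+Q_\rho^-(\theta).
\]
\end{thrm}

The second is the Harnack inequality, backward and forward in time.

\begin{thrm}\label{thm:harnack}
There are universal constants $0<c_1\le c_2$ and $C>1$ with the following property. Let $u\ge0$ be a viscosity solution of \eqref{maineq} with $u(x_0,t_0)>0$, and put $\theta_i=(c_i/u(x_0,t_0))^{p-2}$.

{\rm(i)} If $(x_0,t_0)+Q^-_{4\rho}(\theta_1)\subset U_T$, then
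\[
\sup_{Q^-}u\le C\,u(x_0,t_0),\qquad Q^-=(x_0,t_0-\theta_1\rho^p)+Q^-_\rho(\theta_1).
\]

{\rm(ii)} If $(x_0,t_0+2\theta_2\rho^p)+Q^-_{4\rho}(\theta_2)\subset U_T$, then
\[
\inf_{Q^+}u\ge C^{-1}u(x_0,t_0),\qquad Q^+=(x_0,t_0+\theta_2\rho^p)+Q^+_\rho(\theta_2).
\]
\end{thrm}

For the $p$-parabolic equation the intrinsic Harnack inequality goes back to DiBenedetto \cite{Di}. For general equations in divergence form, Theorems \ref{thm:weak} and \ref{thm:harnack} correspond to results of Kuusi \cite{Ku} and of DiBenedetto, Gianazza and Vespri \cite{DGV}. In nondivergence form, the case $p=2$ is the theorem of Krylov and Safonov \cite{KS}, extended to fully nonlinear equations by L.~Wang \cite{W}.

The proof in \cite{AJ} builds on the method of sliding test functions of Cabr\'e \cite{Cab}, Savin \cite{Sa} and Y.~Wang \cite{Wa}. A measure estimate and a barrier are combined into a local growth lemma, which is iterated over the levels of $u$ by means of a Vitali covering with intrinsic cylinders. For uniformly elliptic equations, Mooney \cite{Mo} showed that the covering can be avoided, and Sen \cite{Sen} recently did the same for the parabolic weak Harnack inequality with $p=2$. These two proofs work with envelopes of paraboloids. They need a second measure estimate for the envelope, a lemma ensuring that the new contact points differ from the old ones, and an induction on the opening with a dichotomy at each step. None of these steps, and no covering, is needed below. Apart from elementary measure theory, we quote only the area formula and Alexandrov's theorem.

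\subsection{Outline of the proof}

We slide test functions of a large opening $a$ under $u$, with vertices filling all of a fixed cylinder $\Om$ except for a layer of width $2a^{-\delta}$. A barrier shows that the contact points stay in $\Om$. At a contact point the equation gives
\[
H:=u+|\p_tu|+|Du|^{p-2}\|D^2u\|\le Ka
\]
with $K$ universal. It is customary to conclude that the map from contact points to vertices has a bounded Jacobian. We retain the more precise bound $1+CH/a$. The area formula then reads
\[
|\Om|-Ca^{-\delta}\le\int_{\{H\le Ka\}}\Big(1+\frac{CH}{a}\Big).
\]
Subtracting $|\{H\le Ka\}|$ from both sides and setting $\ell=Ka$ gives
\begin{equation}\label{eq:intro}
|\{H>\ell\}|\le C\ell^{-\delta}+\frac C\ell\int_{\{H\le\ell\}}H.
\end{equation}
Integration against $\ell^{\eps-1}d\ell$ turns this into $\int H^\eps\le C+C\eps\int H^\eps$, and Theorem \ref{thm:weak} follows by taking $\eps$ small. Intrinsic cylinders at the higher levels of $u$, which cause the main difficulty in \cite{AJ}, play no role here. For Theorem \ref{thm:harnack} we apply the weak Harnack inequality in a single small cylinder, placed at a weighted maximum of $u$.

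The new point is the use of \eqref{eq:intro} in place of the iteration. The other ideas have known sources. The test functions, the formula for the Jacobian, the self-similar form of the barrier and the way the barrier enters Theorem \ref{thm:harnack} are from \cite{AJ}; see \cite{BKO} for elliptic versions of the test functions. The use of a polynomial growth bound to confine the contact points, at the cost of a thin boundary layer, is from \cite{Mo,Sen}. A contact map that covers a slightly smaller ball also appears in Cassese's Hessian estimate for rank-one convex functions \cite{Cas}. The bound on $\int H^\eps$ is of the type introduced by Lin \cite{Lin}, and the integration in $\ell$ is familiar from Gehring's lemma \cite{Ge} and from \cite{Le}. We mollify as in the proof of Jensen's lemma in \cite{CIL}. The weighted maximum is a device of Krylov and Safonov; see also \cite{IS}.

\section{Notations and Preliminaries}

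We write $Du$ and $D^2u$ for the derivatives in space, $\|\cdot\|$ for the operator norm, and $p'=p/(p-1)\in(1,2)$. We abbreviate $Q_\rho^-=Q_\rho^-(1)$ and fix
\[
\Om=B_1\times(-2,-1).
\]
For a symmetric matrix $M$ with positive and negative parts $M^\pm\ge0$, the minimal Pucci operator is $\Pm(M)=\lambda\Tr M^+-\Lambda\Tr M^-$. At a point where a function $w$ is twice differentiable we set
\[
X(w)=|Dw|^{p-2}D^2w\qquad\text{and}\qquad H(w)=|w|+|\p_tw|+\|X(w)\|.
\]

\begin{dfn}
A lower semicontinuous real function $u$ is a viscosity supersolution of \eqref{maineq} if $\p_t\vf\ge F(D^2\vf,D\vf,x,t)$ at $(x,t)$ whenever $\vf$ is $C^2$ near $(x,t)$ and the minimum of $u-\vf$ over some cylinder $(x,t)+Q_r^-$ is attained at $(x,t)$. Subsolutions are defined symmetrically, and a solution is a function which is both.
\end{dfn}

From now on, \emph{supersolution} means viscosity supersolution of
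\begin{equation}\label{eq:pucci}
\p_tu\ge\Pm(X(u)).
\end{equation}
The assumptions on $F$ give $\Pm(|\xi|^{p-2}M)\le F(M,\xi,x,t)\le-\Pm(-|\xi|^{p-2}M)$. Hence every viscosity supersolution of \eqref{maineq} is a supersolution in this sense, and if $u$ solves \eqref{maineq}, then both $u$ and $-u$ are supersolutions.

\begin{rmrk}
If $u$ is a supersolution, then so are $u+\mathrm{const}$ and, for $k,\rho>0$,
\begin{equation}\label{eq:scaling}
v(x,t)=k^{-1}u(x_0+\rho x,\,t_0+k^{2-p}\rho^pt).
\end{equation}
This change of variables takes $Q_R^-$ to $(x_0,t_0)+Q^-_{R\rho}(k^{2-p})$.
\end{rmrk}

We use two classical theorems, both found in \cite{EG}. By the area formula, a $C^1$ map $\Phi:\Om\to\R^{n+1}$ satisfies $|\Phi(S)|\le\int_S|\det D_{x,t}\Phi|$ for every Borel set $S\subset\Om$. Next, call $v:\R^{n+1}\to\R$ semiconcave if $v(z)-A|z|^2$ is concave for some $A$. Such a function is locally Lipschitz, and by Alexandrov's theorem it is twice differentiable almost everywhere: for a.e.\ $z_0$ there is a quadratic polynomial $P$ with $v(z)=P(z)+o(|z-z_0|^2)$. At such a point, the derivatives of order at most two of the standard mollifications of $v$ converge to those of $P$, as one sees by putting the derivatives on the kernel in the mollification of $v-P$.

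We also recall the usual approximation by inf-convolution.

\begin{lemma}\label{lem:infconv}
Let $u\ge0$ be a supersolution in $Q_3^-$. There are semiconcave functions $u_j\ge0$ on $\R^{n+1}$ such that $u_j\le u$ and $u_j\to u$ pointwise in $\Om$, and each $u_j$ satisfies \eqref{eq:pucci} a.e.\ in $\Om$.
\end{lemma}

\begin{proof}
Let $Z=\bar B_2\times[-3,-\frac12]$ and, for $j\ge4$,
\[
u_j(z)=\min\Big\{j,\ \min_{\zeta\in Z}\big(u(\zeta)+j^2|z-\zeta|^2\big)\Big\}.
\]
Then $u_j(z)-j^2|z|^2$ is concave and $u_j\le u$ in $Z$. If $z\in\Om$ and $u_j(z)<j$, a minimizer $\zeta$ satisfies $|z-\zeta|<j^{-1/2}$, so it is interior to $Z$. This bound and lower semicontinuity give $u_j(z)\to u(z)$.

Let $u_j$ be twice differentiable at $z\in\Om$, with Taylor polynomial $P$. If $u_j(z)=j$, then $z$ is a maximum point and both sides of \eqref{eq:pucci} vanish. Otherwise, for $\kappa>0$ and small $h\in\R^{n+1}$,
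\[
P(z+h)-\kappa|h|^2\le u_j(z+h)\le u(\zeta+h)+j^2|z-\zeta|^2,
\]
with equality at $h=0$. We test $u$ at $\zeta$ with the left-hand side and let $\kappa\to0$.
\end{proof}

\section{Basic measure estimate}

In this section we prove \eqref{eq:intro} for functions $w\ge0$ that satisfy, for some $q>0$, the growth condition
\begin{equation}\label{eq:G}
\inf_{B_r(y)}w(\cdot,t)\le r^{-q}\qquad\text{whenever }0<r\le\tfrac12\text{ and }B_r(y)\times\{t\}\subset\Om.
\end{equation}
The condition is verified for supersolutions in the next section. For $a>0$ let
\[
S_a(w)=\{(x,t)\in\Om:\ w\le a,\ \ \p_tw\le a,\ \ X(w)\ge-aI\}.
\]
The first lemma involves no equation.

\begin{lemma}\label{lem:area}
Let $w\ge0$ be smooth and satisfy \eqref{eq:G}. If $0<r<\frac12$ and $a=r^{-q(p-1)-p}$, then
\begin{equation}\label{eq:area}
(1-2r)^{n+1}|\Om|\le\int_{S_a(w)}\Big(1+\frac{pH(w)}a\Big)^{n+1}.
\end{equation}
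\end{lemma}

\begin{proof}
The left-hand side is the measure of $E=B_{1-2r}\times(-2,-1-2r)$. Define $\Phi:\Om\to\R^{n+1}$ by
\begin{equation}\label{eq:Phi}
\Phi(x,t)=\Big(x+\frac{|Dw|^{p-2}Dw}{a},\ \ t-\frac wa-\frac{|Dw|^p}{p'a^2}\Big).
\end{equation}
This map is $C^1$ because $p>2$. By the area formula, it suffices to show that $E\subset\Phi(S_a(w))$ and to bound the Jacobian by the integrand in \eqref{eq:area}.

\textbf{Step 1: $E\subset\Phi(S_a(w))$.} Fix $(y,s)\in E$ and let
\[
\vf(x,t)=a(t-s)-\frac{a^{p'-1}}{p'}|x-y|^{p'}=a(t-s)-\frac{r^{-q}}{p'}\Big(\frac{|x-y|}r\Big)^{p'}.
\]
Define $h$ by $ah=2^{p'}r^{-q}/p'$. Then $h\le4r^{q(p-2)+p}\le2r$, so $\bar B_{2r}(y)\times[s,s+h]\subset\Om$. We have $\vf<0\le w$ for $t<s$, while in $B_r(y)$
\[
\vf(\cdot,s+h)\ge\frac{2^{p'}-1}{p'}\,r^{-q},\qquad\text{where }\ \frac{2^{p'}-1}{p'}>1.
\]
By \eqref{eq:G}, $\vf(\cdot,s+h)$ exceeds $w(\cdot,s+h)$ somewhere in $B_r(y)$. So there is a first time $t\in[s,s+h)$ at which $\vf(x,t)=w(x,t)$ for some $x\in\bar B_{2r}(y)$. Since $\vf<0$ on $\p B_{2r}(y)$ before time $s+h$, the point $x$ lies in the open ball. Thus at $(x,t)$
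\[
w=\vf\le a,\qquad\p_tw\le a,\qquad Dw=D\vf.
\]
The last identity gives $|Dw|=(a|x-y|)^{p'-1}$ and $|Dw|^{p-2}Dw=a(y-x)$. Together with $w=\vf$, this says that $\Phi(x,t)=(y,s)$.

If $x=y$, then $Dw=0$ and so $X(w)=0$. If $x\ne y$, then $\vf$ is smooth near $(x,t)$ and, as $p'<2$,
\[
D^2w\ge D^2\vf\ge-a\,(a|x-y|)^{p'-2}I=-a|Dw|^{2-p}I.
\]
In both cases $(x,t)\in S_a(w)$.

\textbf{Step 2: the Jacobian.} Regard $(y,s)=\Phi(x,t)$ as functions on $\Om$. Since $d(|\xi|^p/p')=\xi\cdot d(|\xi|^{p-2}\xi)$, differentiating \eqref{eq:Phi} gives
\[
ds+a^{-1}Dw\cdot dy=(1-a^{-1}\p_tw)\,dt.
\]
In other words, a row operation turns the last row of $D_{x,t}\Phi$ into $(0,\dots,0,1-a^{-1}\p_tw)$. Therefore
\[
\det D_{x,t}\Phi=(1-a^{-1}\p_tw)\det\Big(I+a^{-1}\big(I+(p-2)e\otimes e\big)X(w)\Big),
\]
where $e$ is a unit vector with $Dw=|Dw|e$. As $\|I+(p-2)e\otimes e\|=p-1$, we obtain $|\det D_{x,t}\Phi|\le(1+pH(w)/a)^{n+1}$.
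\end{proof}

We now bring in the equation.

\begin{lemma}\label{lem:key}
Let $v\ge0$ be semiconcave on $\R^{n+1}$. Assume that $v$ satisfies \eqref{eq:G}, and that it satisfies \eqref{eq:pucci} a.e.\ in $\Om$. Then the function $H=H(v)$ on $\Om$ obeys
\begin{equation}\label{eq:key}
|\{H>\ell\}|\le C\ell^{-\delta}+\frac C\ell\int_{\{H\le\ell\}}H\qquad\text{for all }\ell\ge1,
\end{equation}
where $\delta\in(0,1)$ and $C$ depend only on $q,n,p,\lambda,\Lambda$.
\end{lemma}

\begin{proof}
Let $1/\delta=(q+1)(p-1)+p$, fix $a>2^{1/\delta}$ and put $r=a^{-\delta}$. For large $i$, the mollification $w_i$ of $v$ at scale $1/i$ satisfies $0\le w_i\le v+1$ in $\Om$, and hence \eqref{eq:G} with $q+1$ in place of $q$. So \eqref{eq:area} holds for $w_i$.

We pass to the limit. In $\Om$, the functions $w_i$ and their first derivatives are bounded, and $D^2w_i$ is bounded above, uniformly in $i$. On $S_a(w_i)$ we also have $X(w_i)\ge-aI$. Thus $H(w_i)$ is bounded on $S_a(w_i)$ by a constant independent of $i$. At almost every point, $w_i$ and its first two derivatives converge to those of $v$, and the conditions defining $S_a$ are closed. The reverse Fatou lemma therefore gives \eqref{eq:area} for $v$.

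Almost everywhere in $S_a(v)$, the equation yields
\[
\lambda\Tr X(v)^+-n\Lambda a\le\Pm(X(v))\le\p_tv\le a.
\]
This bounds $\p_tv$ from below and $X(v)$ from above. Hence $H\le Ka$ a.e.\ in $S_a(v)$, with $K$ universal. Since $(1+p\tau)^{n+1}\le1+C\tau$ for $0\le\tau\le K$, inequality \eqref{eq:area} implies
\[
|\Om|-Ca^{-\delta}\le|\{H\le Ka\}|+\frac Ca\int_{\{H\le Ka\}}H.
\]
This is \eqref{eq:key} for $\ell=Ka>2^{1/\delta}K$. For the remaining $\ell$ it suffices to enlarge $C$.
\end{proof}

\section{Propagation of boundedness}

The growth condition comes from a single comparison with a self-similar barrier. We use Hopf's profile
\[
g(z)=e^{-\gamma|z|^2}-e^{-9\gamma/4},\qquad z\in\R^n,\quad\gamma=n\Lambda/\lambda,
\]
which is radially decreasing, smaller than $1$, and vanishes on $\p B_{3/2}$.

\begin{lemma}\label{lem:barrier}
There are universal $\kappa\in(0,1)$ and $\alpha,\beta>0$, with $4^\alpha<\frac76$, such that the function $\psi(x,t)=\kappa t^{-\beta}g(x/t^\alpha)$ satisfies $\p_t\psi<\Pm(X(\psi))$ for $t>0$ and $|x|\le\frac32t^\alpha$.
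\end{lemma}

\begin{proof}
Let $G=\Pm(X(g))$. For $0<\alpha<1/p$, $\beta=(1-\alpha p)/(p-2)$ and $z=x/t^\alpha$ we have
\[
\Pm(X(\psi))-\p_t\psi=\kappa t^{-\beta-1}\big[\beta g(z)+\alpha z\cdot Dg(z)+\kappa^{p-2}G(z)\big].
\]
On $\p B_{3/2}$ we have $Dg\ne0$, and $D^2g$ is a positive multiple of $2\gamma z\otimes z-I$. Since $\lambda(\frac92\gamma-1)>\Lambda(n-1)$, the continuous function $G$ is positive near $\p B_{3/2}$. On the rest of $\bar B_{3/2}$, the function $g$ has a positive lower bound. We can thus fix a small $\kappa$ for which $g/(p-2)+\kappa^{p-2}G>0$ on $\bar B_{3/2}$. The bracket converges uniformly to this function as $\alpha\to0$, so it is positive for small $\alpha$.
\end{proof}

\begin{lemma}\label{lem:propagation}
There are universal $m\in(0,1)$ and $q>0$ with the following property. Suppose that
\begin{equation}\label{eq:normal}
u\ge0\text{ is a supersolution in }Q_3^-\text{ and }u(\bar x,0)\le m\text{ for some }\bar x\in B_{1/8}.
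\end{equation}
Then $\inf_{B_r(y)}u(\cdot,s)<r^{-q}$ for all $(y,s)\in\bar B_{5/4}\times[-3,-1]$ and $0<r\le\frac12$.
\end{lemma}

\begin{proof}
Let $q=2\beta/\alpha$, and let $2m$ be the value of $\kappa4^{-\beta}g$ on $\p B_{11/8}$. Put $b=r^{2/\alpha}<1$ and consider
\[
\Psi(x,t)=\psi(x-y,t-s+b)\quad\text{on}\quad P=\big\{s\le t\le0,\ |x-y|\le\tfrac32(t-s+b)^\alpha\big\}.
\]
The set $P$ is compact, and it lies in $Q_3^-$ because $\frac54+\frac32\cdot4^\alpha<3$. Since $1\le b-s\le4$ and $|\bar x-y|\le\frac{11}8$, we have $(\bar x,0)\in P$ and $\Psi(\bar x,0)\ge2m$. So $u-\Psi$ has a negative minimum over $P$, at some point $(x,t)$. This point is not on the lateral boundary of $P$, where $\Psi=0$. If $t>s$, then $\Psi$ is a test function for $u$ at $(x,t)$, which contradicts Lemma \ref{lem:barrier}. Hence $t=s$, so that $|x-y|\le\frac32r^2<r$ and $u(x,s)<\Psi(x,s)\le b^{-\beta}=r^{-q}$.
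\end{proof}

The constants $m$ and $q$ are fixed from now on.

\section{Weak Harnack}

We first prove the inequality in normalized form.

\begin{prop}\label{prop:weak}
There are universal $\eps\in(0,1)$ and $C_1$ such that \eqref{eq:normal} implies $\int_\Om u^\eps\le C_1$.
\end{prop}

\begin{proof}
Take $u_j$ from Lemma \ref{lem:infconv}. Since $u_j\le u$ in $\Om$, Lemma \ref{lem:propagation} shows that $u_j$ satisfies \eqref{eq:G}. Hence $H=H(u_j)$ satisfies \eqref{eq:key} with universal $\delta$ and $C$. Let $\eps=\min\{\frac\delta2,\frac1{4C}\}$ and, for $L>1$,
\[
J=\int_\Om\min\{H,L\}^\eps<\infty.
\]
We multiply \eqref{eq:key} by $\eps\ell^{\eps-1}$ and integrate over $1<\ell<L$. By Fubini's theorem,
\[
J-|\Om|\le\frac{C\eps}{\delta-\eps}+C\eps\int_{\{0<H\le L\}}H\Big(\int_H^\infty\ell^{\eps-2}\,d\ell\Big)\le C+\frac{C\eps}{1-\eps}\,J\le C+\frac J2.
\]
Thus $J\le C_1:=2|\Om|+2C$. Letting $L\to\infty$ and using $u_j\le H$, we get $\int_\Om u_j^\eps\le C_1$. The claim follows from Fatou's lemma.
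\end{proof}

\begin{proof}[\textbf{Proof of Theorem \ref{thm:weak}}]
Take $c=m$, and define $v$ by \eqref{eq:scaling} with $k=u(x_0,t_0)/m$. Then $k^{2-p}=\theta$ and $v(0,0)=m$, so $v$ satisfies \eqref{eq:normal}. The cylinder $Q$ corresponds to $\Om$ up to a null set. By Proposition \ref{prop:weak}, the mean of $u^\eps$ over $Q$ is at most $C_1k^\eps/|\Om|$, which is the assertion.
\end{proof}

\section{Harnack inequality}

Both parts of Theorem \ref{thm:harnack} are rescalings of the next statement.

\begin{prop}\label{prop:harnack}
There is a universal $C_2\ge1$ with the following property. If $u$ satisfies \eqref{eq:normal} and $-u$ is also a supersolution in $Q_3^-$, then $u\le C_2$ in $B_1\times(-2,-1]$.
\end{prop}

\begin{proof}
Fix universal $\eta\in(0,1)$ and then $\sigma\in(0,\frac12)$ such that
\[
(m/\eta)^\eps|\Om|>2C_1\qquad\text{and}\qquad(1-\sigma)^{-q}\le1+\eta.
\]
On $Z=\bar B_{5/4}\times[-3,-1]$ let $d(x,t)=\min\{\frac54-|x|,\,t+3\}$. The continuous function $d^qu$ attains its maximum over $Z$ at some $(x_0,t_0)$, and we may assume that this maximum is positive. Put
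\[
d_0=d(x_0,t_0),\qquad M=u(x_0,t_0),\qquad\rho=\sigma d_0/3.
\]
We claim that
\begin{equation}\label{eq:claim}
\eta M\le(8/\rho)^q.
\end{equation}
This gives $d_0^qM\le\eta^{-1}(24/\sigma)^q$, and the proposition follows because $d\ge\frac14$ in $B_1\times(-2,-1]$.

Suppose that \eqref{eq:claim} fails, and let $k=\eta M/m$. Then $k\ge1$ and $3\rho<1$, so
\[
(x_0,t_0)+Q^-_{3\rho}(k^{2-p})\subset B_{\sigma d_0}(x_0)\times(t_0-\sigma d_0,t_0]\subset Z.
\]
In this cylinder $d\ge(1-\sigma)d_0$, and therefore $u\le(1+\eta)M$. The function $v$ defined by \eqref{eq:scaling} thus satisfies
\[
0\le v\le A:=m+m/\eta\quad\text{in }Q_3^-,\qquad A-v(0,0)=m.
\]
Hence $A-v$ satisfies \eqref{eq:normal}. So does $v$, because Lemma \ref{lem:propagation} provides $x\in B_{\rho/8}(x_0)$ with $u(x,t_0)<(8/\rho)^q<km$. Applying Proposition \ref{prop:weak} to both functions, we find
\[
A^\eps|\Om|\le\int_\Om v^\eps+\int_\Om(A-v)^\eps\le2C_1,
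\]
contrary to the choice of $\eta$.
\end{proof}

\begin{proof}[\textbf{Proof of Theorem \ref{thm:harnack}}]
Take $c_1=m$, $c_2=2C_2$ and $C=2C_2/m$.

For (i), define $v$ by \eqref{eq:scaling} with $k=u(x_0,t_0)/c_1$. Then $v(0,0)=m$, and Proposition \ref{prop:harnack} applied to $v$ gives $\sup_{Q^-}u\le C_2k\le Cu(x_0,t_0)$.

For (ii), define $v$ by \eqref{eq:scaling} with $k=u(x_0,t_0)/c_2$. Then $v\ge0$, both $v$ and $-v$ are supersolutions in $B_4\times(2-4^p,2]$, and $v(0,0)=2C_2$. Suppose that $v(x_1,t_1)\le m$ at some $(x_1,t_1)\in B_1\times[1,2)$. The cylinder $(x_1,t_1)+Q_3^-$ lies in the domain of $v$, so Proposition \ref{prop:harnack} applies to $v(x_1+\cdot,t_1+\cdot)$. Since $(-x_1,-t_1)\in B_1\times(-2,-1]$, it gives $v(0,0)\le C_2$, a contradiction. Hence $v>m$ in $B_1\times[1,2)$, and so $\inf_{Q^+}u\ge mk=C^{-1}u(x_0,t_0)$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AJ} V.~Arya and V.~Julin, \emph{Harnack inequality for degenerate fully nonlinear parabolic equations}, arXiv:2506.10608 (2025).

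\bibitem{BKO} S.-S.~Byun, H.~Kim and J.~Oh, \emph{Interior $W^{2,\delta}$ type estimates for degenerate fully nonlinear elliptic equations with $L^n$ data}, arXiv:2411.02846 (2024).

\bibitem{Cab} X.~Cabr\'e, \emph{Nondivergent elliptic equations on manifolds with nonnegative curvature}, Comm. Pure Appl. Math. \textbf{50} (1997), 623--665.

\bibitem{Cas} G.~Cassese, \emph{Rank-one convex Hessians and the extension problem}, arXiv:2611.39875 (2026).

\bibitem{CIL} M.~G.~Crandall, H.~Ishii and P.-L.~Lions, \emph{User's guide to viscosity solutions of second order partial differential equations}, Bull. Amer. Math. Soc. \textbf{27} (1992), 1--67.

\bibitem{Di} E.~DiBenedetto, \emph{Intrinsic Harnack type inequalities for solutions of certain degenerate parabolic equations}, Arch. Rational Mech. Anal. \textbf{100} (1988), 129--147.

\bibitem{DGV} E.~DiBenedetto, U.~Gianazza and V.~Vespri, \emph{Harnack estimates for quasi-linear degenerate parabolic differential equations}, Acta Math. \textbf{200} (2008), 181--209.

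\bibitem{EG} L.~C.~Evans and R.~F.~Gariepy, \emph{Measure Theory and Fine Properties of Functions}, revised edition, CRC Press, 2015.

\bibitem{Ge} F.~W.~Gehring, \emph{The $L^p$-integrability of the partial derivatives of a quasiconformal mapping}, Acta Math. \textbf{130} (1973), 265--277.

\bibitem{IS} C.~Imbert and L.~Silvestre, \emph{Estimates on elliptic equations that hold only where the gradient is large}, J. Eur. Math. Soc. \textbf{18} (2016), 1321--1338.

\bibitem{KS} N.~V.~Krylov and M.~V.~Safonov, \emph{A property of the solutions of parabolic equations with measurable coefficients}, Izv. Akad. Nauk SSSR Ser. Mat. \textbf{44} (1980), 161--175.

\bibitem{Ku} T.~Kuusi, \emph{Harnack estimates for weak supersolutions to nonlinear degenerate parabolic equations}, Ann. Sc. Norm. Super. Pisa Cl. Sci. (5) \textbf{7} (2008), 673--716.

\bibitem{Le} J.~L.~Lewis, \emph{On very weak solutions of certain elliptic systems}, Comm. Partial Differential Equations \textbf{18} (1993), 1515--1537.

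\bibitem{Lin} F.-H.~Lin, \emph{Second derivative $L^p$-estimates for elliptic equations of nondivergent type}, Proc. Amer. Math. Soc. \textbf{96} (1986), 447--451.

\bibitem{Mo} C.~Mooney, \emph{A proof of the Krylov--Safonov theorem without localization}, Comm. Partial Differential Equations \textbf{44} (2019), 681--690.

\bibitem{Sa} O.~Savin, \emph{Small perturbation solutions for elliptic equations}, Comm. Partial Differential Equations \textbf{32} (2007), 557--578.

\bibitem{Sen} A.~Sen, \emph{A global proof of the weak Harnack inequality for parabolic equations in non-divergence form}, arXiv:2606.05063 (2026).

\bibitem{W} L.~Wang, \emph{On the regularity theory of fully nonlinear parabolic equations: I}, Comm. Pure Appl. Math. \textbf{45} (1992), 27--76.

\bibitem{Wa} Y.~Wang, \emph{Small perturbation solutions for parabolic equations}, Indiana Univ. Math. J. \textbf{62} (2013), 671--697.

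\end{thebibliography}

\end{document}
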